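\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\UG}{\mathfrak{U}\mathcal{G}}
\newcommand{\UC}{\mathfrak{U}\mathcal{C}}
\newcommand{\gr}{\mathfrak{gr}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\Mod}{\K\textrm{-}\mathfrak{Mod}}
\newcommand{\CP}{\mathbb{C}P^{\infty}}
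\DeclareMathOperator*{\Colim}{Colim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{\textbf{\textsc{Short proofs for the stable twisted homology of mapping class groups}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Souli\'e's theorems on the stable twisted homology of mapping class groups, after correcting one of them. His recursion for coefficients in the $m$-th tensor power of the homology of a surface is false for $m\geq2$. We find the missing terms and deduce the correct recursion from Harer stability with constant coefficients, using a resolution of length one. This also reproves the additive form of a theorem of Kawazumi. The statements on automorphisms of free groups, $FI$-modules and functor homology are proved in full.
\end{abstract}
{\let\thefootnote\relax\footnotetext{2020 \textit{Mathematics Subject Classification}: 20J06, 57K20, 20F28, 18A25.\\Keywords: Homological stability, Twisted coefficients, Mapping class groups, $FI$-modules.}}

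\section*{Introduction}

Homological stability says that the homology of a family of groups is eventually constant, but it does not give the limit. For mapping class groups of surfaces and automorphism groups of free groups, the limit with constant coefficients is described in \cite{MW,Gal}. It is then natural to try to express the limit with twisted coefficients in terms of it.

Souli\'e \cite{S} states three theorems in this direction, called A, B and C. We keep these letters. Our method is to replace the coefficient module by a resolution and to compare homology term by term.

The first statement needs a correction. Let $\Gamma_{n,1}$ be the mapping class group of the oriented surface $\varSigma_{n,1}$ of genus $n$ with one boundary circle, and put $V=H_1(\varSigma_{n,1},\Z)$. According to \cite[Theorem A(1)]{S}, for $2n\geq3q+m$,
\begin{equation}\label{eq:printed}
H_q(\Gamma_{n,1},V^{\otimes m})\cong\bigoplus_{k\geq0}H_{q-2k-1}(\Gamma_{n,1},V^{\otimes m-1}).
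\end{equation}
\textbf{This is false.} For $q=0$ and $m=2$ the right side is zero, while the intersection form maps the left side onto $\Z$ for every $n\geq1$. The right side of \eqref{eq:printed} is only the part $j=0$ of the formula below.

\begin{thmA}[Theorems \ref{thm:surface} and \ref{thm:free}]\leavevmode
\begin{enumerate}
\item If $m\geq1$ and $2n\geq3(q+m)$, then
\begin{equation}\label{eq:correct}
H_q(\Gamma_{n,1},V^{\otimes m})\cong\bigoplus_{\substack{0\leq j<m,\ k\geq0\\(j,k)\neq(0,0)}}H_{q+1-j-2k}(\Gamma_{n,1},V^{\otimes m-1-j})^{\oplus\binom{m-1}{j}}.
\end{equation}
Granting the twisted stability theorem of Boldsen on which \cite{S} relies, it suffices that $2n\geq3q+m+2$.
\item Let $A_{n,k}^s$, with $s\geq1$, be the automorphism groups of free groups with boundaries. For every reduced polynomial functor $F$ from finitely generated free groups to abelian groups, $H_*(A^s_{\infty,0},F_\infty)=0$. Moreover $H_q(A^s_{n,k},\Q)=0$ if $q\geq1$ and $n\geq2q+2$.
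\end{enumerate}
\end{thmA}

We do not know whether \eqref{eq:correct} holds when $2n$ equals $3q+m$ or $3q+m+1$, even for $m=1$. The argument of \cite{S} does not reach these values either (Remark \ref{rem:error}). All the other assertions of Theorems A, B and C of \cite{S} are obtained at full strength.

Iterating \eqref{eq:correct} gives the additive form of Kawazumi's computation \cite[Theorem 1.B]{Kaw}. His proof builds on that of Looijenga \cite{Loo}, which works with the fibre powers of the universal curve and their diagonals. Randal-Williams \cite[Appendix B]{RW} has a rational proof from a theorem of Madsen--Weiss type. The proof here takes about a page and uses two group extensions and Harer's theorem. It needs no configuration spaces, characteristic classes or twisted stability theorem. Similarly, \cite{S} derives part (2) from the vanishing theorem of Djament and Vespa \cite{DV2}, whereas we use only results with constant coefficients and recover their theorem as the case $s=1$.

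The second theorem concerns functors on the category $FI$ of finite sets and injections. We write $\mathbf{B}_n$ and $\mathbf{PB}_n$ for the braid and pure braid groups, $\Gamma_{n,1}^n$ for the mapping class group of $\varSigma_{n,1}$ with $n$ unordered marked points, and $\FF_k$ for the free group of rank $k$.

\begin{thmB}[Section \ref{sec:FIappl}]
Let $\K$ be a field of characteristic zero and $F:FI\to\Mod$ a functor.
\begin{enumerate}
\item $H_d(\mathbf{B}_\infty,F_\infty)\cong\Colim\limits_{n\in FI}\big(H_d(\mathbf{PB}_n,\K)\otimes F(n)\big)$.
\item $H_d(\Gamma_{\infty,1}^\infty,F_\infty)\cong\Colim\limits_{n\in FI}\Big(\bigoplus\limits_{k+l=d}H_k(\Gamma_{n,1},\K)\otimes H_l((\CP)^{\times n},\K)\otimes F(n)\Big)$, and this is zero for odd $d$.
\item $H_d(\Aut(\FF_k^{\times\infty}),F_\infty)=0$ if $d\geq1$ and $k\geq2d+1$.
\end{enumerate}
\end{thmB}

In \cite{S} this is derived from the next theorem. We show that taking coinvariants is enough.

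\begin{thmC}[Theorem \ref{thm:decomposition}]
Let $\mathcal{G}$ be a braided family of groups $G_n$ (Definition \ref{def:family}), $\UG$ its bracket construction and $\K$ any field. Naturally in the functor $F:\UG\to\Mod$,
\[
H_d(G_\infty,F_\infty)\cong\bigoplus_{k+l=d}H_k(G_\infty,\K)\otimes H_l(\UG,F).
\]
\end{thmC}

The idea of applying Shapiro's lemma to representable functors is due to Djament and Vespa \cite{DV1} and is also used in \cite{S}. We keep it, but dispense with the homogeneity axioms, the product category and the K\"unneth spectral sequence for categories.

Section \ref{sec:framework} sets up the families of groups and the comparison lemma. Section \ref{sec:split} proves Theorem A, and Section \ref{sec:FI} proves Theorems C and B.

\paragraph{General notations.}
The set $\N$ contains $0$, and homology is zero in negative degrees. We denote by $\gr$ the category of finitely generated free groups, by $\mathbf{Ab}$ that of abelian groups, and by $\ab:\gr\to\mathbf{Ab}$ the abelianization. Tensor products are over $\Z$ in Section \ref{sec:split} and over the field $\K$ in Section \ref{sec:FI}. Numbered references to \cite{S} follow its arXiv version.

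\tableofcontents

\section{Categorical and homological framework}\label{sec:framework}

\paragraph{The bracket construction.}
We need only the following case of \cite[Section 1]{RWW}.

\begin{defn}\label{def:family}
A \emph{braided family} is a braided strict monoidal groupoid $(\mathcal{G},\natural,0)$ whose monoid of objects is $(\N,+)$, with no morphisms between distinct objects. We put $G_n=\Aut_{\mathcal{G}}(n)$ and assume that $G_0$ is trivial. The category $\UG$ has the same objects, and
\[
\Hom_{\UG}(a,n)=G_n/(G_{n-a}\natural id_a)\quad\text{for }a\leq n,
\]
with no morphisms for $a>n$. Composition is given by $[g]\circ[f]=[g\circ(id\natural f)]$.
\end{defn}

The symmetric groups $\mathfrak{S}_n$ form a braided family whose bracket construction is equivalent to $FI$.

Let $G_\infty$ be the colimit of the $G_n$ along $g\mapsto id_1\natural g$. For a functor $F$ on $\UG$, let $F_\infty$ be the colimit of the $F(n)$ along the morphisms $[id_{n+1}]:n\to n+1$. Then $H_*(G_\infty,F_\infty)=\Colim_nH_*(G_n,F(n))$. One may also stabilize on the right, as in \cite[Section 3.1]{S}. The two conventions differ by conjugation by a braiding, so they induce the same maps in homology.

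\paragraph{Coefficients in a complex.}
Let $C$ be a chain complex of $G$-modules in degrees $\geq0$. We write $B(G,C)$ for the total bar complex and $H_*(G,C)$ for its homology \cite[VII.5]{Br}. If $C$ is a resolution of $M$, then $H_*(G,C)=H_*(G,M)$. If $C$ has zero differential, then $H_i(G,C)=\bigoplus_jH_{i-j}(G,C_j)$. The following lemma is standard.

\begin{lem}\label{lem:compare}
Let $C\to C'$ be a chain map, equivariant along a homomorphism $G\to G'$, and let $p\in\N$. Suppose that, for every $j$, the map $H_i(G,C_j)\to H_i(G',C'_j)$ is bijective for $i\leq p$ and surjective for $i=p+1$. Then $H_i(G,C)\to H_i(G',C')$ is bijective for $i\leq p$.
\end{lem}

\begin{proof}
Filter the cone of $B(G,C)\to B(G',C')$ by $j$. The $j$-th quotient is the cone of $B(G,C_j)\to B(G',C'_j)$ shifted up by $j$, so it has no homology in degrees $\leq p+1$. The filtration is finite in each degree, so the same holds for the whole cone.
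\end{proof}

\section{Stable twisted homology from split extensions}\label{sec:split}

This section proves Theorem A. We first treat extensions with free kernel, then resolve polynomial functors, and finally apply these tools to the two families of groups.

\subsection{Extensions with free kernel}

The next fact is classical and is also the starting point of \cite{S}.

\begin{lem}\label{lem:split}
Let a group $Q$ act on a free group $\pi$, and let $M$ be a $Q$-module. The map $H_{q+1}(\pi\rtimes Q,M)\to H_{q+1}(Q,M)$ is split surjective, with kernel $H_q(Q,\pi_{ab}\otimes M)$.
\end{lem}

\begin{proof}
The Lyndon--Hochschild--Serre spectral sequence has two rows, $H_*(Q,M)$ and $H_*(Q,\pi_{ab}\otimes M)$. The section splits the edge map, so all differentials vanish.
\end{proof}

\subsection{Resolving polynomial coefficients}

A functor $F:\gr\to\mathbf{Ab}$ is \emph{reduced} if it vanishes on the trivial group. Its \emph{cross-effect} at $(G_0,\dots,G_d)$ is the subgroup of $F(G_0*\dots*G_d)$ annihilated by each of the $d+1$ maps that kill one free factor. It is \emph{polynomial of degree $\leq d$} if all these cross-effects are zero. This is strong polynomiality in the sense of \cite{S}, because on $\gr$ the iterated difference functors are the cross-effects.

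Let $\mathcal{P}_d$ be the class of reduced functors of degree $\leq d$. Cross-effects are natural direct summands. Hence $\mathcal{P}_d$ is closed under subfunctors, direct sums and extensions. It contains $\ab^{\otimes m}$ for $1\leq m\leq d$.

\begin{lem}\label{lem:passi}
Every $F\in\mathcal{P}_d$ has a resolution by direct sums of functors, each of which has a finite filtration with quotients of the form $\ab^{\otimes m}$, $m\geq1$.
\end{lem}

\begin{proof}
Let $I$ be the augmentation ideal of $\Z[G^r]=\Z[\Hom(\FF_r,G)]$, and put $Q_r(G)=I/I^{d+1}$. By Magnus's theorem, the graded ring of the augmentation filtration of $\Z[G]$ is the tensor algebra on $\ab(G)$ (see \cite{Pas}). Since $\Z[G^r]=\Z[G]^{\otimes r}$, the functor $I^m/I^{m+1}$ is a finite sum of copies of $\ab^{\otimes m}$. So $Q_r$ has a filtration of the required kind and lies in $\mathcal{P}_d$.

Let $x\in F(\FF_r)$. As $F$ is reduced, the natural map $\Z[G^r]\to F(G)$ given by $f\mapsto F(f)x$ sends $1$ to $0$. Its restriction to $I$ therefore has $x$ in its image. We claim that it kills $I^{d+1}$, which is spanned by the products $(f_0-1)\cdots(f_d-1)$. By naturality we may take $G=\FF_r^{*(d+1)}$, with the $f_t$ the inclusions of the free factors. Killing any one factor then sends the product to zero. Its image thus lies in a cross-effect of $F$, which proves the claim.

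Hence $F$ is a quotient of a direct sum of functors $Q_r$. The kernel is again in $\mathcal{P}_d$, and we iterate.
\end{proof}

The $Q_r$ are Passi functors. Their role as generators for polynomial functors on $\gr$ is well known; see \cite{DPV}.

\subsection{Applications}

\subsubsection{Surfaces and tensor powers of their homology}

\textbf{In this subsection the genus $n\geq1$ is fixed.} For $r\geq1$, let $\varSigma_{n,r}$ have $r$ boundary circles. Let $\Gamma_r=\Gamma_{n,r}$ be its mapping class group relative to the boundary, and put $V_r=H_1(\varSigma_{n,r},\Z)$.

Capping the last circle of $\varSigma_{n,r+1}$ with a disc gives a homomorphism $\Gamma_{r+1}\to\Gamma_r$ and an exact sequence
\[
0\longrightarrow\Z\overset{\delta}{\longrightarrow}V_{r+1}\longrightarrow V_r\longrightarrow0,
\]
where $\delta$ is the class of that circle. We obtain maps
\[
c_r^{i,a}:H_i(\Gamma_{r+1},V_{r+1}^{\otimes a})\longrightarrow H_i(\Gamma_r,V_r^{\otimes a}).
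\]
Gluing a pair of pants along one circle gives compatible sections of $\Gamma_{r+1}\to\Gamma_r$ and $V_{r+1}\to V_r$. So \emph{every $c_r^{i,a}$ is surjective}.

Capping factors through the mapping class group $P_r$ of $\varSigma_{n,r}$ with one interior marked point. There are exact sequences \cite[Sections 3.6 and 4.2]{FM}
\[
1\to\Z\to\Gamma_{r+1}\to P_r\to1,\qquad\qquad1\to\pi_1(\varSigma_{n,r})\to P_r\to\Gamma_r\to1.
\]
The first is central, and the second is split by the section above. The action of $\Gamma_{r+1}$ on $V_{r+1}$ factors through $P_r$, since a boundary twist acts trivially on homology.

We quote two further facts. First, mapping class groups are of type $FP_\infty$ \cite{Har86}, so all homology groups in this subsection are finitely generated. The second is Harer's stability theorem with constant coefficients.

\begin{thm}[{\cite{Har85}; for this range see \cite{Bol} or \cite[Theorem A]{HVW}}]\label{thm:harer}
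The map $c_r^{i,0}$ is bijective if $3i\leq2n$.
\end{thm}

The following proposition is the key step.

\begin{prop}\label{prop:key}
Let $r,m\geq1$ and $q\geq0$. Assume that $c_r^{i,a}$ is bijective for all $i\leq q+1$ and $a\leq m-1$. Then
\begin{equation}\label{eq:recursion}
H_q(\Gamma_r,V_r^{\otimes m})\cong\bigoplus_{\substack{0\leq j<m,\ k\geq0\\(j,k)\neq(0,0)}}H_{q+1-j-2k}(\Gamma_r,V_r^{\otimes m-1-j})^{\oplus\binom{m-1}{j}}.
\end{equation}
\end{prop}

\begin{proof}
Put $l=m-1$ and $M=V_r^{\otimes l}$. We compute $H_{q+1}(P_r,M)$ in two ways. Consider the complexes, in degrees $1$ and $0$,
\[
C=\big(\Z\overset{\delta}{\longrightarrow}V_{r+1}\big),\qquad D=\big(\Z\overset{0}{\longrightarrow}V_r\big),
\]
of $P_r$-modules and of $\Gamma_r$-modules respectively. Since capping kills $\delta$, it defines a chain map $C\to D$ which is the identity in degree $1$.

The complex $C$ resolves $V_r$, and all these modules are free over $\Z$. Hence $C^{\otimes l}$ resolves $M$. In degree $j$, the map $C^{\otimes l}\to D^{\otimes l}$ is the direct sum of $\binom{l}{j}$ copies of the capping map $V_{r+1}^{\otimes l-j}\to V_r^{\otimes l-j}$. By the assumption and the surjectivity of the $c_r^{i,a}$, Lemma \ref{lem:compare} applies along $\Gamma_{r+1}\to\Gamma_r$. So the composite
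\begin{equation}\label{eq:composite}
H_i(\Gamma_{r+1},M)\overset{\rho}{\longrightarrow}H_i(P_r,M)\longrightarrow H_i(\Gamma_r,D^{\otimes l})=\bigoplus_{j=0}^{l}H_{i-j}(\Gamma_r,V_r^{\otimes l-j})^{\oplus\binom{l}{j}}
\end{equation}
is bijective for $i\leq q+1$. In particular, $\rho$ is split injective in these degrees. The Gysin sequence of the central extension,
\[
H_i(\Gamma_{r+1},M)\overset{\rho}{\to}H_i(P_r,M)\to H_{i-2}(P_r,M)\to H_{i-1}(\Gamma_{r+1},M)\overset{\rho}{\to}H_{i-1}(P_r,M),
\]
then gives $H_i(P_r,M)\cong H_i(\Gamma_{r+1},M)\oplus H_{i-2}(P_r,M)$ for $i\leq q+1$. Iterating and using \eqref{eq:composite}, we find
\[
H_{q+1}(P_r,M)\cong\bigoplus_{0\leq j\leq l,\ k\geq0}H_{q+1-j-2k}(\Gamma_r,V_r^{\otimes l-j})^{\oplus\binom{l}{j}}.
\]
On the other hand, Lemma \ref{lem:split} gives
\[
H_{q+1}(P_r,M)\cong H_{q+1}(\Gamma_r,M)\oplus H_q(\Gamma_r,V_r^{\otimes m}).
\]
The first summand here is the term $(j,k)=(0,0)$ above. Finitely generated abelian groups can be cancelled from direct sums, and \eqref{eq:recursion} follows.
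\end{proof}

The proposition now supplies its own hypothesis, one tensor factor at a time.

\begin{thm}\label{thm:surface}
Let $r\geq1$ and $3(q+m)\leq2n$. Then $c_r^{q,m}$ is bijective, and \eqref{eq:recursion} holds if $m\geq1$.
\end{thm}

\begin{proof}
We use induction on $m$, for all $r$ and $q$ at once. The case $m=0$ is Theorem \ref{thm:harer}. Let $m\geq1$. If $i\leq q+1$ and $a\leq m-1$, then $i+a\leq q+m$, so $c_r^{i,a}$ is bijective for every $r$. Proposition \ref{prop:key} therefore gives \eqref{eq:recursion} for every $r$. The same bijections show that the right side of \eqref{eq:recursion} does not depend on $r$. Thus $c_r^{q,m}$ is a surjection between isomorphic finitely generated abelian groups, and so it is bijective.
\end{proof}

\begin{rem}\label{rem:boldsen}
Boldsen's theorem \cite[Theorem 1]{Bol}, applied to the coefficient system $H_1^{\otimes a}$ of degree $a$, states that $c_r^{i,a}$ is bijective for $3i+a\leq2n$. With this input, Proposition \ref{prop:key} gives \eqref{eq:recursion} for $2n\geq3q+m+2$, which completes Theorem A(1).

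We quote that result as published. It assumes that the stabilization maps of the coefficients are split injective. When a pair of pants is glued along two circles, the map on $H_1$ splits, but not equivariantly, and we have not checked which kind of splitting the proof requires. Nothing else in this paper depends on it.
\end{rem}

A \emph{weighted partition} $w$ of $\{1,\dots,m\}$ is a partition whose blocks $S$ carry weights $k_S\in\N$ with $k_S+|S|\geq2$. Its degree is $|w|=\sum_S(2k_S+|S|-2)$.

\begin{cor}[Kawazumi]
If $3(q+m)\leq2n$, then $H_q(\Gamma_{n,1},V^{\otimes m})\cong\bigoplus_wH_{q-|w|}(\Gamma_{n,1},\Z)$.
\end{cor}

\begin{proof}
Use induction on $m$, noting that every term of \eqref{eq:correct} is again in the range. The terms indexed by $(j,k)$ account for those $w$ in which the block containing $m$ has $j$ other elements and weight $k$.
\end{proof}

\begin{rem}\label{rem:error}
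The use of the two extensions of groups is taken from \cite{S}. The error there is in Theorem 2.16, which applies stability to the $\Gamma_{n,2}$-module $V_1^{\otimes m}$ instead of $V_2^{\otimes m}$. The terms $j\geq1$ of \eqref{eq:composite} measure the difference. For each $m\geq2$ and $q=m-2$, the term $(j,k)=(m-1,0)$ of \eqref{eq:correct} is a copy of $\Z$, so \eqref{eq:printed} fails for all large $n$.

As for the range, the proof of \cite[Theorem 2.17]{S} computes $H_{q-1}(\Gamma_{n,1},V^{\otimes m+1})$ under the condition $2n\geq3q+m$. After reindexing, this is the condition of Remark \ref{rem:boldsen}.
\end{rem}

\begin{rem}
Kawazumi \cite{Kaw} proves more than the corollary: he gives an explicit basis over the stable cohomology ring. The extension defined by $\delta$ represents the degree one class from which he builds that basis. We use it as a resolution instead.
\end{rem}

\subsubsection{Free groups with boundaries}

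The group $A_{n,k}^s$ consists of the homotopy classes of self-equivalences of a graph with $n$ free loops, $k$ distinguished circles and $s\geq1$ base points, relative to these circles and points \cite{HW05}. We have $A^1_{n,0}=\Aut(\FF_n)$ and $A^{s+1}_{n,0}=\FF_n\rtimes A^s_{n,0}$, compatibly with increasing $n$. The projection forgets a base point. The group $A^s_{n,0}$ acts on $\FF_n$, and hence on $F(\FF_n)$, through $\Aut(\FF_n)$. We quote two results with constant coefficients.

\begin{thm}\label{thm:quoted}\leavevmode
\begin{enumerate}
\item \textup{\cite[Theorem 1.1 and the comments after it]{HW10}} For $s\geq1$ and $n\geq2q+2$, the group $H_q(A^s_{n,k},\Z)$ is independent of $s$ and $k$. The isomorphisms for varying $s$ are induced by forgetting base points.
\item $H_q(\Aut(\FF_n),\Q)=0$ for $q\geq1$ and $n\geq2q+1$. Indeed, this group vanishes for large $n$ \textup{\cite{Gal}} and is stable for $n\geq3(q+1)/2$ \textup{\cite{HV}}.
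\end{enumerate}
\end{thm}

\begin{thm}\label{thm:free}
Let $s\geq1$. Then $H_*(A^s_{\infty,0},F_\infty)=0$ for every reduced polynomial functor $F:\gr\to\mathbf{Ab}$. Also $H_q(A^s_{n,k},\Q)=0$ for $q\geq1$ and $n\geq2q+2$.
\end{thm}

\begin{proof}
The second assertion is immediate from Theorem \ref{thm:quoted}. For the first, write $A^s=A^s_{\infty,0}$, so that $A^{s+1}=\FF_\infty\rtimes A^s$. By Lemma \ref{lem:split},
\[
H_q(A^s,\ab_\infty^{\otimes m+1})\cong\ker\big(H_{q+1}(A^{s+1},\ab_\infty^{\otimes m})\to H_{q+1}(A^s,\ab_\infty^{\otimes m})\big).
\]
For $m=0$ this kernel is zero by Theorem \ref{thm:quoted}(1). By induction on $m$, it follows that $H_*(A^s,\ab_\infty^{\otimes m})=0$ for all $s,m\geq1$.

The functor $F\mapsto F_\infty$ is exact and preserves direct sums. So Lemma \ref{lem:passi} resolves $F_\infty$ by $A^s$-modules whose homology is zero in every degree. We conclude by Lemma \ref{lem:compare} with $C'=0$.
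\end{proof}

\begin{rem}
The induction on tensor powers is the one in \cite[Section 2]{RW}; the case $m=1$ goes back to Hatcher and Wahl. Lemma \ref{lem:passi} is all that is needed to pass from there to the theorem of \cite{DV2}.
\end{rem}

\section{Stable twisted homology with \texorpdfstring{$FI$}{FI}-coefficients}\label{sec:FI}

\textbf{In this section $\mathcal{G}$ is a braided family and $\K$ is a field.} We prove Theorem C first and then Theorem B. The two proofs are independent.

\subsection{The decomposition by functor homology}

Recall that $H_*(\UG,-)$ denotes the left derived functors of the colimit over $\UG$.

\begin{thm}\label{thm:decomposition}
There is an isomorphism of graded vector spaces
\[
H_*(G_\infty,F_\infty)\cong H_*(G_\infty,\K)\otimes H_*(\UG,F),
\]
natural in the functor $F:\UG\to\Mod$.
\end{thm}

\begin{proof}
For any functor $E$, the canonical map $\varepsilon:E_\infty\to\Colim_{\UG}E$ is $G_\infty$-equivariant, with trivial action on the target.

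If $E=\K[\Hom_{\UG}(a,-)]$, then $\varepsilon$ is the augmentation $\K[G_\infty/\sigma(G_\infty)]\to\K$, where $\sigma(g)=g\natural id_a$. The braiding $b_{n,a}$ conjugates $g\natural id_a$ to $id_a\natural g$ for all $g\in G_n$. So on each $G_n$, the homomorphism $\sigma$ is conjugate to the canonical map to $G_\infty$. Hence $\sigma$ is injective and induces the identity of $H_*(G_\infty,\K)$. By Shapiro's lemma, $\varepsilon$ induces an isomorphism on $H_*(G_\infty,-)$.

Now resolve $F$ by a complex $R$ of direct sums of such functors. Lemma \ref{lem:compare} gives
\[
H_*(G_\infty,F_\infty)=H_*(G_\infty,R_\infty)\cong H_*\big(G_\infty,\Colim\nolimits_{\UG}R\big).
\]
As the action is trivial, the right side is the homology of $B(G_\infty,\K)\otimes\Colim_{\UG}R$. Over a field this is the stated tensor product. It is natural in $F$ because maps lift to projective resolutions, uniquely up to homotopy.
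\end{proof}

\begin{rem}
This also shows that the map $\varPsi_F$ of \cite[Theorem 3.2]{S} is an isomorphism. Indeed, $\varPsi_F$ is induced by the first of the chain maps
\[
B(G_n,E(n))\longrightarrow B(G_\infty\times\UG,E)\longrightarrow B\big(G_\infty,\Colim\nolimits_{\UG}E\big)
\]
for $E=F$. The composite is induced by $\varepsilon$. The second map is a quasi-isomorphism for projective $E$, by the Eilenberg--Zilber theorem. It remains to take $E=R$ and let $n$ tend to infinity.
\end{rem}

\subsection{Families with finite quotients}

\textbf{From now on $\K$ has characteristic zero.} Let $\mathcal{C}$ be a braided family of finite groups $C_n$. Let $\mathcal{G}\to\mathcal{C}$ be a strict monoidal functor which is the identity on objects, and assume that each $G_n\to C_n$ is onto, with kernel $K_n$.

\begin{prop}\label{prop:finite}
For $F:\UG\to\Mod$, the spaces $W(n)=H_d(K_n,F(n))$ form a functor on $\UC$, and
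\begin{equation}\label{eq:colim}
H_d(G_\infty,F_\infty)\cong\Colim_{n\in\N}W(n)_{C_n}\cong\Colim_{\UC}W.
\end{equation}
If $F$ factors through $\UC$, then $W(n)=H_d(K_n,\K)\otimes F(n)$.
\end{prop}

\begin{proof}
The group $C_n$ acts on $W(n)$ by conjugation, and the stabilization maps are equivariant. For $h\in G_{n-a}$, the element $h\natural id_a$ centralizes $id_{n-a}\natural K_a$ and fixes the image of $F(a)$. So $C_{n-a}\natural id_a$ fixes the image of $W(a)$ in $W(n)$. By Definition \ref{def:family}, this makes $W$ a functor on $\UC$.

Since $C_n$ is finite, the transfer gives $H_d(G_n,F(n))\cong W(n)_{C_n}$, whence the first isomorphism. The second holds because $\UC$ is generated by its automorphisms and its stabilization maps. Finally, if $F$ factors through $\UC$, then $K_n$ acts trivially on $F(n)$.
\end{proof}

\subsection{Applications}\label{sec:FIappl}

We take $C_n=\mathfrak{S}_n$ and fix a functor $F:FI\to\Mod$.

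\subsubsection{Braids}

For $G_n=\mathbf{B}_n$ the kernel is $\mathbf{PB}_n$, and Proposition \ref{prop:finite} is Theorem B(1).

\subsubsection{Surfaces with marked points}

The groups $\Gamma_{n,1}^n$ form a braided family under boundary connected sum \cite[Section 5.6]{RWW}. The kernel $K_n$ is the subgroup fixing each marked point. Its classifying space classifies surface bundles with $n$ disjoint sections. Forgetting the sections, and recording the vertical tangent bundle along each of them, defines a map
\[
BK_n\longrightarrow B\Gamma_{n,1}\times(\CP)^{\times n}.
\]
B\"odigheimer and Tillmann \cite{BT} showed that it is an isomorphism on $H_d$ for large $n$. Indeed, on homotopy fibres over $(\CP)^{\times n}$ it is the capping map $B\Gamma_{n,n+1}\to B\Gamma_{n,1}$, to which Theorem \ref{thm:harer} applies.

Relabelling the sections permutes the factors $\CP$ and does not affect $B\Gamma_{n,1}$. The section added by stabilization has trivial vertical tangent bundle. So in degree $d$ we obtain a morphism of $FI$-modules which is bijective for large $n$. By \eqref{eq:colim}, only large $n$ matter for the colimit, and the K\"unneth formula gives the isomorphism of Theorem B(2). For odd $k$ and large $n$ we have $H_k(\Gamma_{n,1},\K)=0$ by \cite{MW}. Hence the colimit vanishes for odd $d$.

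\subsubsection{Products of free groups}

Let $d\geq1$ and $k\geq2d+1$. The groups $\Aut(\FF_k^{\times n})$ form a braided family under the direct product, and $\Aut(\FF_k^{\times n})=\Aut(\FF_k)^{\times n}\rtimes\mathfrak{S}_n$ by \cite[Proposition 3.3]{GW}. By Theorem \ref{thm:quoted}(2), $H_i(\Aut(\FF_k),\K)=0$ for $1\leq i\leq d$. The K\"unneth formula gives $H_d(K_n,\K)=0$ for all $n$, and Theorem B(3) follows from Proposition \ref{prop:finite}.

The condition $d\geq1$ is left implicit in \cite[Theorem B]{S}. It is necessary, as the constant functor shows.

\end{document}
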